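\documentclass[12pt,a4paper]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CI}{\mathcal{I}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[AS and APPT purity in large balanced systems]%
  {Maximum purity of absolutely separable and absolutely PPT states in
  large balanced systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Consider $\BC^m\otimes\BC^n$ with $m\le n\le(4-\epsilon)m$ and $d=mn$.
  We prove that, as $m\to\infty$, the maximum purity of absolutely separable
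  states and that of absolutely PPT states are both
  \[
    \frac1d+\frac1{d^2}
    \left(8-\Theta\!\left(\frac{\log\log m}{\log m}\right)\right).
  \]
  If at most $q$ distinct eigenvalues are allowed, the correction to $8$ has
  exact order $1/q+\log\log m/\log m$.  Hence every maximizer has at least
  $c\log m/\log\log m$ distinct eigenvalues, whereas qutrit--qudit maximizers
  have two.  These dimensions lie in the range where the purity conjecture of
  Ahiable, Kothakonda, and Winter is known to fail and the maximum was left
  open.  We obtain the corresponding two-term estimate for every R\'enyi
  entropy of order $p\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

Let $2\le m\le n$ and $d=mn$.  A state $\rho$ on $\BC^m\otimes\BC^n$ is
\emph{separable} when it is a mixture of product states, and \emph{PPT} when
its partial transpose $\rho^\Gamma$ is positive semidefinite.  The first
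property implies the second \cite{Pe}.  One calls $\rho$ \emph{absolutely
separable} (AS) or \emph{absolutely PPT} (APPT) when all its unitary conjugates
have the respective property.  Hildebrand described the APPT spectra
\cite{Hi}.  The two classes agree for $m=2$ \cite{Jo}.  For $m\ge3$ their
equality is open, although APPT states are known to have Schmidt number at most
two \cite{RDJ}.

We ask how pure such states can be.  It is convenient to measure purity by
\[
  \Delta(\rho):=d^2\left(\Tr(\rho^2)-\frac1d\right)
  =\sum_{i=1}^d(d\lambda_i-1)^2,
\]
where $\lambda_1\ge\cdots\ge\lambda_d$ are the eigenvalues of $\rho$.

Song and Chen found the maximum for $m=2$ \cite{SC}.  Ahiable, Kothakonda, and
Winter conjectured that, for $n>2$, the APPT maximum is attained at one of two
spectra with two distinct eigenvalues \cite[Conjecture~6.7]{AKW}.  Their
candidates have $\Delta=4+o(1)$ and $\Delta=n/m+o(1)$ when $m\to\infty$ with
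$n/m$ bounded.  Tran proved the conjecture for $m=3$, for AS as well as APPT
states \cite[Theorem~A]{TrQ}.  He then proved it for $n$ large relative to $m$
and found counterexamples for every $m\ge10$
\cite[Theorems~A and~B]{TrP}.

The closest result to ours is \cite[Main Theorem]{TrC}, which lists all
dimensions in which the conjecture fails.  For $m\ge42$ these are
\[
  m\le n\le\frac{m(m-2)(m+4)}{4(m-3)}.
\]
Each counterexample constructed there has three distinct eigenvalues, and the
maximum inside this interval is left open.

We treat the part $m\le n\le4m$ of the interval, which includes square systems.
For $3\le q\le\infty$, let $\Delta^{\mathrm{AS}}_{m,n}(q)$ and
$\Delta^{\mathrm{APPT}}_{m,n}(q)$ be the maxima of $\Delta$ over the states of
each class with at most $q$ distinct eigenvalues.  Thus $q=\infty$ gives the
unrestricted maxima.  Put
\[
  \gamma:=\frac nm,\qquad
  \ell_m:=\frac{\log\log m}{\log m},\qquad
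  \mu:=\min\left\{4-\gamma,\ \frac1q+\ell_m\right\},
\]
with natural logarithms.

\begin{maintheorem}
  \label{thm:main}
  There are absolute constants $c,C,m_0>0$ such that, for all $m\ge m_0$,
  $m\le n\le4m$, and $3\le q\le\infty$,
  \begin{equation}
    \label{eq:main}
    8-C\mu-Cm^{-1/21}
    \le\Delta^{\mathrm{AS}}_{m,n}(q)
    \le\Delta^{\mathrm{APPT}}_{m,n}(q)
    \le8-c\mu+\frac Cm.
  \end{equation}
  In particular, for fixed $\epsilon>0$ and $m\le n\le(4-\epsilon)m$, the
  maximum purity in either class is
  $1/d+(8-\Theta(\ell_m))/d^2$ as $m\to\infty$.
\end{maintheorem}

The main point is that the two sides of \eqref{eq:main} have corrections of the
same order, in both $m$ and $q$.  This determines how complicated a nearly
optimal spectrum must be.

\begin{corollary}
  \label{cor:levels}
  There are absolute constants $c,C>0$ such that, for large $m$ and
  $m\le n\le(4-C\ell_m)m$, every AS or APPT state of maximum purity in its
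  class has at least $c\log m/\log\log m$ distinct eigenvalues.
\end{corollary}

\begin{proof}
  Suppose a maximizer has $q'$ distinct eigenvalues.  Compare the lower bound
  in \eqref{eq:main} for $q=\infty$ with the upper bound for
  $q=\max\{q',3\}$.  This gives $\min\{4-\gamma,1/q\}\le C'\ell_m$ with $C'$
  absolute.  Taking $C>C'$ forces $1/q\le C'\ell_m$.
\end{proof}

Thus no family with a bounded number of distinct eigenvalues, such as those of
\cite{AKW,TrQ,TrP,TrC}, contains the maximizers of large square systems.  Our
statements are asymptotic.  We have not optimized the constants, and we make no
claim for moderate $m$.

\smallskip \noindent\textbf{Quantitative consequences.}
For $m\le n\le(4-\epsilon)m$, both classes have Hilbert--Schmidt circumradius
$(2\sqrt2-\Theta(\ell_m))/d$.  For each real $p\ge2$,
Corollary~\ref{cor:renyi} shows that the minimum R\'enyi entropy in either
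class is
\[
  \log d-\frac{3^p+2p^2-4p-1-\Theta_p(\ell_m)}{(p-1)d}.
\]

\smallskip \noindent\textbf{Proof strategy.}
Hildebrand's criterion turns the spectral gaps into edge weights of a graph on
$m$ vertices, whose spectral radius must be at most $2$ however the weights are
placed.  A star shows that the $m-1$ largest weights have square sum at most
$4$.  A star whose center is a large set of vertices gives the same bound for
the other weights.  This explains the constant $8$.

Placing some weights inside the center gives a sharper test.  It yields a
quadratic recursion between scales, and the recursion produces $\ell_m$.  Our
construction follows the same recursion.  It puts almost all of the square sum
on scales forming a Sidon set, which forces a nearly optimal placement to be
close to a star.  Gaussian moment inequalities for entanglement witnesses then
give absolute separability after a negligible perturbation.

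\smallskip \noindent\textbf{Organization.}
Section~\ref{sec:prelim} introduces placements and collects the inequalities we
need.  Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:consequences} derives the consequences above, and
Section~\ref{sec:conclusion} lists what remains open.

\section{Notation and preliminary inequalities}
\label{sec:prelim}

From now on $m\le n\le4m$, the integer $m$ is large, and $M:=\binom m2$.  The
letters $c,C$ denote positive absolute constants that may change from line to
line.  We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and
$\|\cdot\|_\infty$ for the operator norm.  The transpose in $\Gamma$ acts on
the first factor.

\subsection{Placements}

A \emph{list} is a finite sequence $g=(g_1\ge g_2\ge\cdots\ge0)$.  A
\emph{placement} of $g$ is a real symmetric $m\times m$ matrix $A$ with zero
diagonal whose entries above the diagonal are zeros or terms of $g$, each term
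being used at most once.  Let $\Lambda(g)$ be the largest eigenvalue of any
placement.  For equal weights, computing $\Lambda$ is the extremal problem of
Brualdi and Hoffman \cite{BH}.  By the Perron--Frobenius theorem,
$\Lambda(g)\le2$ means that
\begin{equation}
  \label{eq:placement}
  \sum_{i<j}A_{ij}x_ix_j\le1
\end{equation}
for every placement $A$ and every unit vector $x$ with nonnegative entries.

The next lemma is the part of Hildebrand's criterion \cite{Hi} that we use.

\begin{lemma}
  \label{lem:hildebrand}
  \begin{enumerate}
    \item[(a)] If $\rho$ is APPT, then $\lambda_{M+1}>0$, and the list
      \begin{equation}
        \label{eq:gaps}
        g_k:=\frac{\lambda_k-\lambda_{d+1-k}}{\lambda_{M+1}},
        \qquad1\le k\le M,
      \end{equation}
      satisfies $\Lambda(g)\le2$.
    \item[(b)] If the nonzero eigenvalues of $X\succeq0$ form a list $g$ with
      $\Lambda(g)\le2$, then $X^\Gamma\succeq-I$.
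  \end{enumerate}
\end{lemma}

\begin{proof}
  If a unit vector $\psi$ has Schmidt coefficients $x_i$, then
  $(\psi\psi^*)^\Gamma$ has eigenvalues $x_i^2$ and $\pm x_ix_j$ for $i<j$,
  together with zeros.

  For (a), take any bijection $ij\mapsto k$ from pairs to $\{1,\ldots,M\}$.
  Conjugate $\rho$ so that it commutes with $(\psi\psi^*)^\Gamma$, matching
  $-x_ix_j$ with $\lambda_k$ and $x_ix_j$ with $\lambda_{d+1-k}$.  Match the
  numbers $x_i^2$ with $m$ of the remaining eigenvalues, which are all at most
  $\lambda_{M+1}$.  The PPT property gives
  $\sum_{i<j}(\lambda_k-\lambda_{d+1-k})x_ix_j\le\lambda_{M+1}$.  If
  $\lambda_{M+1}=0$, this forces $\lambda_1=\lambda_d=0$, which is impossible.
  Dividing by $\lambda_{M+1}$ gives \eqref{eq:placement}.

  For (b), apply von Neumann's trace inequality to $X$ and the negative part of
  $(\psi\psi^*)^\Gamma$.  It bounds $-\langle\psi,X^\Gamma\psi\rangle$ by the
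  left side of \eqref{eq:placement} for some placement.
\end{proof}

For a list $g=(g_1,\ldots,g_M)$ and real $K\ge0$, put
\[
  T_K:=\sum_{k>K}g_k^2,\qquad
  \delta:=4-T_{m-1},\qquad
  \theta:=\frac{(m-1)g_M}2.
\]

\begin{lemma}
  \label{lem:tests}
  Suppose that $\Lambda(g)\le2$.
  \begin{enumerate}
    \item[(a)] We have $\sum_{k<m}g_k^2\le4$, $\sum_kg_k\le m$, and
      $(r-1)g_{\binom r2}\le2$ for $2\le r\le m$.  In particular,
      $\theta\le1$.
    \item[(b)] We have $\delta\ge2\theta^2(m-2)/(m-1)$, and
      $T_K\le m^2\delta/K$ for $K\ge4m$.
    \item[(c)] If $16\le k\le m^2/4$, then
      $kg_k^2\le9\bigl(\delta+T_{m\sqrt k/4}\bigr)^2$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), place the largest terms on a star, on all pairs, and on a clique of
  size $r$, respectively.  In the last two cases test with a constant vector.

  For (b), fill the strict upper triangle row by row in decreasing order, and
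  let $f_b$ be the last entry of row $b$.  The $i$th row sum of this placement
  is at least $r_i:=f_1+\cdots+f_{i-1}+(m-i)f_i$, where $f_m:=0$.  Since
  $\|A\|_\infty\le2$, expanding the squares gives
  \begin{align*}
    4m\ge\sum_{i=1}^mr_i^2
    &=\sum_{b=1}^{m-1}(m-b)f_b
      \bigl[(m-b+1)f_b+4(f_1+\cdots+f_{b-1})\bigr]\\
    &\ge\sum_{b=1}^{m-1}(m-b)\bigl[m+3(b-1)\bigr]f_b^2.
  \end{align*}
  The entries of the triangle in rows after row $b_0$ have square sum at most
  $\sum_{b\ge b_0}(m-b)f_b^2$.  Taking $b_0=1$, we obtain
  \[
    \delta\ge\frac3m\sum_{b=1}^{m-1}(b-1)(m-b)f_b^2.
  \]
  The first assertion follows from $f_b\ge g_M$ and
  $\sum_b(b-1)(m-b)=\binom m3$.  For the second, take
  $b_0=\lfloor K/m\rfloor$.  The first $b_0$ rows contain at most $K$ terms,
  and $b_0-1\ge K/(2m)$.  Hence $T_K\le m\delta/(3(b_0-1))\le m^2\delta/K$.

  For (c), let $r=\lfloor\sqrt k\rfloor$ and $R=\binom r2$, so that
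  $4\le r\le m/2$.  Place $g_{R+1},\ldots,g_{2R}$ on a clique of size $r$.
  Its average row sum $s$ satisfies
  \[
    s\ge(r-1)g_{2R}\ge\tfrac12\sqrt k\,g_k,\qquad
    \sum_{R<j\le2R}g_j^2\le\frac{rs}2\,g_R\le\frac43s,
  \]
  where the last step uses (a).  Let $g'$ be the list of unused terms.  Fill
  the $(m-r)\times r$ block $B$ joining the other vertices to the clique with
  $g'$, row by row, and set all remaining entries to zero.

  Let $u\in\mathbb R^r$ be the constant unit vector and $v=Bu$.  Then
  $v_i^2\ge r(g'_{ir})^2\ge\sum_{ir\le j<(i+1)r}(g'_j)^2$.  These sums include
  every $g_j^2$ outside the clique with $m\le j\le r(m-r)$.  Therefore
  \[
    \|v\|^2\ge T_{m-1}-T_{r(m-r)}-\tfrac43s.
  \]
  Testing the placement with $(2u,v)$ gives $\|v\|^2+2s\le4$.  Hence
  $\frac23s\le\delta+T_{r(m-r)}$, and (c) follows from
  $r(m-r)\ge m\sqrt k/4$.
\end{proof}

\subsection{Block-positive operators}

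A Hermitian operator $W$ is \emph{block-positive} if its expectation in every
product vector is nonnegative.  In that case $W^\Gamma$ is block-positive, and
the partial traces $\Tr_1W$ and $\Tr_2W$ are positive semidefinite.  A
Hermitian $Z$ is a nonnegative multiple of a separable state exactly when
$\Tr(WZ)\ge0$ for all block-positive $W$ \cite{HHH}.  We then call $Z$
separable.  Gurvits and Barnum proved that $I+Z$ is separable whenever
$\|Z\|_2\le1$ \cite{GB}.  Consequently, block-positive operators satisfy
\begin{equation}
  \label{eq:GB}
  \|W\|_2\le\Tr W.
\end{equation}

Write $Z=(Z_{ij})$ as an $m\times m$ array of $n\times n$ blocks.  For a
standard complex Gaussian vector $\zeta\in\BC^m$, put
$Z(\zeta):=\sum_{i,j}\bar\zeta_i\zeta_jZ_{ij}$.  If $V$ is block-positive, then
$V(\zeta)\succeq0$.

\begin{lemma}
  \label{lem:gaussian}
  Let $V$ be block-positive with $\Tr V=1$.
  \begin{enumerate}
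    \item[(a)] Every Hermitian $Y$ satisfies
      \[
        (\Tr VY)^2\le\|\Tr_1(Y^2)\|_\infty
        +\|Y\|_2\bigl(\|Y\|_\infty+\|Y^\Gamma\|_\infty\bigr).
      \]
    \item[(b)] Let $\psi_1,\ldots,\psi_P$ be orthonormal vectors whose Schmidt
      coefficients are all at most $\sigma$.  Then
      $\langle\psi_a,V\psi_a\rangle\ge-\sigma^2$ for each $a$, and
      \[
        \sum_{a=1}^P\max\{0,\langle\psi_a,V\psi_a\rangle\}
        \le1+\sqrt2\,P\sigma.
      \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $\widetilde Y:=Y(\zeta)-\Tr_1Y$.  Wick's formula gives
  \begin{align}
    \BE\Tr\bigl(V(\zeta)\widetilde Y\bigr)&=\Tr(VY),
    \label{eq:wick}\\
    \BE\Tr\bigl(V(\zeta)\widetilde Y^2\bigr)
    &=\Tr\bigl[(\Tr_1V)\Tr_1(Y^2)\bigr]+\Tr(VY^2)
      +\Tr\bigl[V^\Gamma(Y^\Gamma)^2\bigr].\notag
  \end{align}
  The last two terms come from the two cyclic pairings of three centered
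  factors.  Since $V(\zeta)\succeq0$ and $\BE\Tr V(\zeta)=1$, the
  Cauchy--Schwarz inequality bounds the square of the first line by the second.
  Applying \eqref{eq:GB} to $V$ and $V^\Gamma$ proves (a).

  For (b), write $\psi_a=\sum_ie_i\otimes\psi_{a,i}$ and
  $\phi_a=\sum_i\bar\zeta_i\psi_{a,i}$.  By \eqref{eq:wick},
  \[
    0\le\BE\langle\phi_a,V(\zeta)\phi_a\rangle
    =\langle\psi_a,V\psi_a\rangle
    +\Tr\bigl[(\Tr_1V)\Tr_1(\psi_a\psi_a^*)\bigr].
  \]
  The last term lies in $[0,\sigma^2]$, which gives the first assertion.  It
  also shows that the sum in (b) is at most
  $\BE\bigl[\|G\|_\infty\Tr V(\zeta)\bigr]$, where $G$ is the Gram matrix of
  the $\phi_a$.  The entry $G_{ab}$ has mean $\delta_{ab}$ and variance
  $\sum_{i,j}|\langle\psi_{a,i},\psi_{b,j}\rangle|^2\le\sigma^2$.  Thus
  $\BE\|G-I\|_2^2\le P^2\sigma^2$.  Finally,
  $\BE(\Tr V(\zeta))^2=1+\|\Tr_2V\|_2^2\le2$, and Cauchy--Schwarz completes the
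  proof.
\end{proof}

The following lemma is a weighted form of the phase-averaging argument of Vidal
and Tarrach \cite{VT}.

\begin{lemma}
  \label{lem:spike}
  Let $W$ be block-positive, and let $b$ be the sum of the two largest
  eigenvalues of $\Tr_2W$.  Then $2\langle\psi,W\psi\rangle\ge-b$ for every
  unit vector $\psi$.
\end{lemma}

\begin{proof}
  Take a Schmidt decomposition $\psi=\sum_is_ie_i\otimes f_i$ with $s_1$
  largest.  Put $\tau_1=\max\{1,2s_1^2\}$ and $\tau_i=1$ for $i>1$.  For
  independent uniform phases $z_i$, let
  $u=\sum_iz_is_i\sqrt{2/\tau_i}\,e_i$ and $v=\sum_i\bar z_i\sqrt{\tau_i}\,f_i$.
  Then
  \[
    \BE\,(uu^*\otimes vv^*)
    =2\psi\psi^*+\sum_{i\ne j}2s_i^2\frac{\tau_j}{\tau_i}\,
    e_ie_i^*\otimes f_jf_j^*.
  \]
  Hence $2\psi\psi^*+K\otimes I$ is separable, where $K$ is diagonal in the
  basis $(e_i)$ with $K_{11}=2s_1^2/\tau_1$ and $K_{ii}=2\tau_1s_i^2$ for
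  $i>1$.  Using $4s_1^2(1-s_1^2)\le1$ when $\tau_1>1$, we get
  $0\preceq K\preceq I$ and $\Tr K\le2$.  Therefore
  $-2\langle\psi,W\psi\rangle\le\Tr(K\Tr_2W)\le b$.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proof}

\subsection{The upper bound}

We first iterate Lemma~\ref{lem:tests}(c) in two ways.

\begin{lemma}
  \label{lem:recursion}
  Suppose that $g=(g_1,\ldots,g_M)$ takes at most $q$ values and
  $\Lambda(g)\le2$.  Then
  \[
    \delta\ge\frac{\ell_m}{4320},\qquad
    \delta\ge\frac1{167q},\qquad
    \theta\le135\,\delta.
  \]
\end{lemma}

\begin{proof}
  Put $L=\log m$, $K(D)=m^2e^{-D}/16$, and $U(D)=\delta+T_{K(D)}$.
  Lemma~\ref{lem:tests}(b) gives $U(D)\le120\,\delta$ for $1\le D\le2$.  Also
  $U(L)\ge\delta+T_{m-1}=4$, so $\delta=0$ would force $T_{m-1}=4$ with
  $T_{4m}=0$; the estimate below excludes this as well.

  Let $1\le D\le L/2$.  If $K(2D)<k\le K(D)$, then $m\sqrt k/4\ge K(D)$, so
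  Lemma~\ref{lem:tests}(c) gives $g_k^2\le9U(D)^2/k$.  The sum of $1/k$ over
  this range is at most $2D$.  Thus $U(2D)\le U(D)+18D\,U(D)^2$, that is,
  \begin{equation}
    \label{eq:doubling}
    1+36(2D)U(2D)\le\bigl(1+36D\,U(D)\bigr)^2.
  \end{equation}
  Write $L=2^jD'$ with $1\le D'<2$.  Iterating \eqref{eq:doubling} gives
  \[
    \frac{\log(1+144L)}L
    \le\frac{\log(1+36D'U(D'))}{D'}\le36\,U(D')\le4320\,\delta.
  \]
  This proves the first bound.

  Next put $V_k=\delta+T_k$ and $k_0=\lfloor m^2/16\rfloor$.
  Lemma~\ref{lem:tests}(b) gives $V_{k_0}\le18\,\delta$.  For
  $16\le k\le k_0$ we have $m\sqrt k/4\ge k$, and hence $kg_k^2\le9V_k^2$.  At
  $k=k_0$ this yields $\theta\le mg_{k_0}/2\le135\,\delta$.

  If $g$ is constant on $(k',k]$ with $16\le k\le k_0$, then
  $V_{k'}\le V_k+9V_k^2$, so $1/V_{k'}\ge1/V_k-9$.  The range $(m-1,k_0]$
  splits into at most $q$ such intervals, and $V_{m-1}=4$.  Therefore
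  $1/4\ge1/(18\delta)-9q$, which gives the second bound.
\end{proof}

\begin{proposition}
  \label{prop:upper}
  Every APPT state with at most $q$ distinct eigenvalues satisfies
  $\Delta\le8-c\mu+C/m$.
\end{proposition}

\begin{proof}
  Define $g$ by \eqref{eq:gaps}.  It takes at most $q$ values.  For $k\le M$ we
  have $\lambda_{d+1-k}\ge(1-g_k)\lambda_{M+1}$, and all other eigenvalues are
  at least $(1-g_M)\lambda_{M+1}$.  Summing and using
  Lemma~\ref{lem:tests}(a), we get
  \begin{equation}
    \label{eq:median}
    d\lambda_{M+1}\le1+C/m.
  \end{equation}

  The sum $\sum_i(\lambda_i-t)^2$ is smallest at $t=1/d$.  As in
  \cite[Section~2.3]{TrC}, we evaluate it at the midpoint
  $t=(\lambda_M+\lambda_{d+1-M})/2$.  In units of $\lambda_{M+1}$, the
  distances of $\lambda_k$ and $\lambda_{d+1-k}$ from $t$ are at least $g_M/2$
  and have sum $g_k$.  Their squares therefore add up to at most
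  $g_k^2-g_kg_M+g_M^2/2$.  The other $d-2M$ distances are at most $g_M/2$.
  Hence
  \[
    \Delta\le(d\lambda_{M+1})^2
    \left(\sum_{k=1}^Mg_k^2-Mg_M^2+\frac d4g_M^2\right)
    \le8-\delta+(\gamma-2)\theta^2+\frac Cm.
  \]
  If $\theta\le1/540$, then Lemma~\ref{lem:recursion} gives
  $(\gamma-2)\theta^2\le\delta/2$ and $\delta\ge c(1/q+\ell_m)$.  If
  $\theta>1/540$, then Lemma~\ref{lem:tests}(b) gives
  $\Delta\le8-(4-\gamma)\theta^2+C/m$.  Both cases give the claim.
\end{proof}

\subsection{A list with many scales}
\label{sec:construction}

Fix $\varepsilon=1/100$ and $\kappa=1/120$.  Let $h$ be an integer larger than
a sufficiently large absolute constant $h_*$, and put
$w=\lceil4\log h\rceil$.  In this subsection and the next, $o(\cdot)$ refers to
$h\to\infty$, uniformly in all other data.  We write $a=b\pm r$ for
$|a-b|\le r$.  We shall assign a number $\beta_D>0$ to finitely many integers
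$D$, called \emph{levels}, and put $\beta_D=0$ for other $D$.

\smallskip \noindent\textbf{Window levels.}
Define
\[
  S_{-1}=S_0=\frac8{\kappa^2h},\qquad
  S_{j+1}=\min\bigl\{\kappa^22^{-j-1}hS_j^2,\ h^\varepsilon S_j\bigr\}
  \quad(j\ge0).
\]
The numbers $u_j=\kappa^22^{-j-2}hS_j$ satisfy $u_0=2$ and
\[
  u_{j+1}=u_j\min\{u_j,h^\varepsilon/2\},\qquad
  S_{j+1}/S_j=\min\{2u_j,h^\varepsilon\}\ge4.
\]
Thus $u_j=2^{2^j}$ up to the first index at which $u_j\ge h^\varepsilon/2$.
From that index on, $S_j$ grows by the factor $h^\varepsilon$ at each step.
Let $J$ be the first index with $S_J\ge h^{-3\varepsilon}$.  Then
\[
  2^J\le C\log h,\qquad S_J\le h^{-2\varepsilon},\qquad
  \sum_{j=0}^JS_j\le\tfrac43S_J.
\]

Put $D_0=10h$, $D_{j+1}=2D_j+10h$, and $H=D_J+h$, so that $H\le Ch\log h$.
For $0\le j\le J$, the \emph{window} $\CI_j$ consists of the
$\lceil2^{-j}h\rceil$ consecutive integers starting at $D_j$.  For $D\in\CI_j$,
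set $\beta_D=S_j/|\CI_j|$.  By construction,
\begin{equation}
  \label{eq:window}
  \beta_D\le\min\{\kappa^2S_{j-1}^2,\ h^{-2/3}\}\qquad(D\in\CI_j).
\end{equation}

\smallskip \noindent\textbf{Main levels.}
Let $N$ be the least multiple of $10^4$ with $N\ge h^{7\varepsilon}$.  For
$1\le a\le N$, let $\bar a\in\{0,\ldots,10^4-1\}$ be the residue of $a$ modulo
$10^4$, and put
\[
  v_a=10H(40000+\bar a)+100w(a+2Na^2).
\]
The second summand is at most $h^{1/4}$.  The main levels $v_a$ therefore lie
in $[4\cdot10^5H,5\cdot10^5H]$.  They form $10^4$ \emph{clusters} of equal
size, each of diameter at most $h^{1/4}$, at mutual distances at least $9H$.

The integers $a+2Na^2$ form a Sidon set, by the quadratic construction that
goes back to Erd\H{o}s and Tur\'an \cite{ET}.  Indeed, a sum of two of them
determines $a+b$ modulo $2N$, hence $a+b$, and then $a^2+b^2$.  It follows that
\begin{equation}
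  \label{eq:sidon}
  |v_a+v_b-v_{a'}-v_{b'}|<100w
  \quad\Longrightarrow\quad\{a,b\}=\{a',b'\}.
\end{equation}
In particular, distinct main levels are at least $100w$ apart.  Give all main
levels the same value $\beta_{v_a}$, chosen so that
\begin{equation}
  \label{eq:total}
  \sum_D\beta_D=4-S_0.
\end{equation}
Then
\begin{equation}
  \label{eq:mainlevel}
  \beta_{v_a}\le4/N\le\kappa^2S_J^2.
\end{equation}

\smallskip \noindent\textbf{The list.}
Assume that
\begin{equation}
  \label{eq:room}
  5\cdot10^5H\le\tfrac13\log m.
\end{equation}
Let $g$ contain, for each level $D$, exactly $\lfloor\beta_Dm^2e^{-D}\rfloor$
terms equal to $e^{D/2}/m$.  The terms of level $D$ have square sum between
$\beta_D-m^{-5/3}$ and $\beta_D$.  There are at most $3h-2$ levels, and all of
them are at least $10h$.  Hence $g$ has fewer than $M$ terms, and
\begin{equation}
  \label{eq:list}
  g_1\le m^{-5/6},\qquad
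  4-\frac Ch\le\sum_kg_k^2\le4,\qquad
  \sum_kg_k\le4me^{-5h}.
\end{equation}

\subsection{The spectral radius of the list}

\begin{proposition}
  \label{prop:radius}
  The list of Subsection~\ref{sec:construction} satisfies $\Lambda(g)\le2$.
\end{proposition}

\begin{proof}
  Suppose that $A$ and $x$ violate \eqref{eq:placement}.  Regard the nonzero
  entries of $A$ as edges, each with a level.  The \emph{weight} of a set of
  vertices is $\sum x_i^2$.  For a set of edges, the \emph{mass} is
  $\sum A_{ij}^2$, the \emph{weight} is $\sum x_i^2x_j^2$, and the
  \emph{contribution} is $\sum A_{ij}x_ix_j$.  By Cauchy--Schwarz, the
  contribution is at most the geometric mean of the mass and the weight.  We
  call a quantity \emph{small} if it is $O(h^{-c})$.

  \smallskip \noindent\emph{Discarding mismatched edges.}
  Put $t_i=\log(mx_i^2)$.  Delete every edge $ij$ whose level $D$ fails to
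  satisfy
  \begin{equation}
    \label{eq:matched}
    t_i,t_j\ge-w,\qquad D=t_i+t_j\pm w.
  \end{equation}
  The vertices with $t_i<-w$ have weight at most $e^{-w}$, so their edges
  contribute at most $2e^{-w/2}$.  Every other deleted edge satisfies
  $A_{ij}x_ix_j\le e^{-w/2}(A_{ij}^2+x_i^2x_j^2)$, because
  $A_{ij}/(x_ix_j)=e^{(D-t_i-t_j)/2}$.  The remaining edges therefore
  contribute at least $1-7h^{-2}$.  From now on, $A$ denotes the matrix after
  deletion.

  \smallskip \noindent\emph{Locating the center.}
  For $s\in\mathbb Z$, let class $s$ consist of the vertices with
  $sw\le t_i<(s+1)w$, and let $\nu_s$ be its weight.  Write $s\sim u$ if
  $v_a=(s+u+1)w\pm2w$ for some $a$.  Such an $a$ is unique.  By
  \eqref{eq:matched}, an edge of main level joins classes related by $\sim$.

  If $|s-s'|>4$, then $s$ and $s'$ have at most five common neighbors.  Indeed,
  a common neighbor $u$ gives $v_a-v_{a'}=(s-s')w\pm4w$.  Thus $a\ne a'$, and
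  \eqref{eq:sidon} determines $a$.  This leaves at most five values of $u$.

  Put $\eta=h^{-\varepsilon}$.  Call $s$ \emph{heavy} if $\nu_s\ge\eta$, and
  \emph{light} otherwise.  Call a class \emph{exceptional} if it is heavy or is
  a common neighbor of two heavy classes $s,s'$ with $|s-s'|>4$.  There are at
  most $6\eta^{-2}$ exceptional classes.  The following three sets of edges
  have small contributions.
  \begin{enumerate}
    \item[(i)] Edges of window level.  Their mass is at most $\frac43S_J$.
    \item[(ii)] Edges of main level between a heavy and an exceptional class.
      They involve at most $6\eta^{-3}$ levels, so their mass is at most
      $24h^{-4\varepsilon}$.
    \item[(iii)] Edges of main level between light classes.  We count paths of
      length two, as in \cite{KST}.  With all indices light,
      \[
        \Bigl(\sum_{s\sim u}\nu_s\nu_u\Bigr)^2
        \le\sum_{s,s'}\nu_s\nu_{s'}\sum_{u\sim s,\ u\sim s'}\nu_u
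        \le5\eta+9\eta,
      \]
      where the two terms account for $|s-s'|>4$ and $|s-s'|\le4$.  So these
      edges have small weight.
  \end{enumerate}

  Every other edge joins a heavy class to a nonexceptional class $u$, and the
  heavy neighbors of $u$ lie among five consecutive integers.  Let $p$ be the
  total weight of the heavy classes.  Let $p_0$ be the largest weight of the
  heavy classes among five consecutive integers.  These other edges have weight
  at most
  \[
    p_0(1-p)=\tfrac14-\bigl(p_0-\tfrac12\bigr)^2-p_0(p-p_0)
  \]
  and mass at most $4$.  Since they contribute at least $1$ minus a small
  quantity, both $|p_0-\frac12|$ and $p-p_0$ are small.

  Choose five classes attaining $p_0$, and let $t_*$ be the midpoint of their
  range.  Define the \emph{core} by $|t_i-t_*|\le3w$ and the \emph{center} by
  $|t_i-t_*|\le6w$.  Vertices outside the center are \emph{leaves}.  The core
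  has weight at least $p_0$, and the center has weight at most $p+14\eta$.
  Hence both weights are $\frac12+o(1)$.  In particular, the core contains a
  vertex with $t_i\ge-w$, so $t_*\ge-4w$.

  Let $\Sigma_{\mathrm c}$ be the contribution of the edges inside the center,
  and $\Sigma_{\mathrm l}$ that of the edges between leaves.  Apart from
  (i)--(iii), the edges between leaves have weight at most $p-p_0$.  Thus
  $\Sigma_{\mathrm l}$ is small.  Put
  \[
    \alpha^2:=\max\{\beta_D:|D-2t_*|\le h\}.
  \]
  This is small by \eqref{eq:window} and \eqref{eq:mainlevel}.  Edges inside
  the center have levels $2t_*\pm13w$, so their mass is at most $27w\alpha^2$.
  Thus $\Sigma_{\mathrm c}$ is also small.

  \smallskip \noindent\emph{The defect.}
  Let $y$ and $z$ be the restrictions of $x$ to the center and the leaves.  Let
  $B$ be the block of $A$ with rows indexed by leaves and columns by the
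  center.  Define
  \[
    E:=4-\|B\|_2^2+\|B-4zy^\top\|_2^2.
  \]
  By \eqref{eq:total}, $E\ge S_0\ge1/h$.  Since $\|y\|^2\|z\|^2\le1/4$,
  \[
    z^\top By
    =\tfrac18\bigl(\|B\|_2^2+16\|y\|^2\|z\|^2-\|B-4zy^\top\|_2^2\bigr)
    \le1-\frac E8.
  \]
  Comparing with the total contribution $1-7h^{-2}$ gives
  \begin{equation}
    \label{eq:defect}
    E\le9(\Sigma_{\mathrm c}+\Sigma_{\mathrm l}).
  \end{equation}
  In particular, $E$ is small.  We shall contradict \eqref{eq:defect} by
  showing that $\Sigma_{\mathrm c}$ and $\Sigma_{\mathrm l}$ are both at most
  $E/20$.

  By \eqref{eq:matched}, every edge in $B$ has level at least $t_*-8w$.  A
  window below this level is missing from $B$, so its total $\beta$-value is at
  most $4-\|B\|_2^2\le E$.  Since $D_j/2=D_{j-1}+5h$ and $S_{-1}=S_0\le E$, we
  obtain
  \begin{equation}
    \label{eq:uncovered}
    \begin{aligned}
      2t_*\ge D_j-5h&\ \Longrightarrow\ S_{j-1}\le E\qquad(0\le j\le J),\\
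      t_*\ge2H&\ \Longrightarrow\ S_J\le E.
    \end{aligned}
  \end{equation}
  Together with \eqref{eq:window} and \eqref{eq:mainlevel}, this gives
  \begin{equation}
    \label{eq:alpha}
    \alpha\le\kappa E.
  \end{equation}

  \smallskip \noindent\emph{Good leaves.}
  Let $B_i$ be row $i$ of $B$, and let a superscript $0$ denote restriction to
  the core.  Call a leaf $i$ \emph{good} if $x_i>0$ and
  $\|B_i^0-4x_iy^0\|\le x_i$, and \emph{bad} otherwise.  The bad leaves have
  weight at most $E$.  A good leaf satisfies $x_i\le\|B_i^0\|$, because
  $\|y^0\|\ge1/2$.

  Give leaf $i$ the \emph{label} $\pi_i=t_i+t_*$.  The edges in $B_i^0$ have
  levels $\pi_i\pm4w$.  Hence, for every set $F\subseteq\mathbb R$,
  \begin{equation}
    \label{eq:good}
    \sum_{i\text{ good},\ \pi_i\in F}x_i^2
    \le\sum_{\operatorname{dist}(D,F)\le4w}\beta_D.
  \end{equation}
  The label of a good leaf is within $4w$ of exactly one window or main level,
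  which we call its \emph{type}.  By \eqref{eq:good}, type $\CI_j$ has weight
  at most $S_j$, and type $v_a$ has weight at most $4/N$.

  \smallskip \noindent\emph{Edges inside the center.}
  The leaves with $\|B_i-4x_iy\|>E^{1/4}x_i$ have weight at most $E^{1/2}$.
  The bad leaves and the leaves of window type also have small weight.  Since
  $\|z\|^2=\frac12+o(1)$, some good leaf $i$ of a main type $v_a$ satisfies
  $\|B_i-4x_iy\|\le E^{1/4}x_i$.  The edges in $B_i$ have levels $v_a\pm11w$,
  so they all have level $v_a$.  Thus $y':=B_i/(4x_i)$ is constant on its
  support, $\|y-y'\|$ is small, and $\|y'\|\le1$.

  Replacing $y$ by $y'$ changes $\Sigma_{\mathrm c}$ by at most
  $\sqrt{54w}\,\alpha\|y-y'\|=o(\alpha)$.  Let $r$ be the size of the support
  of $y'$, so that $y'_jy'_k\le1/r$.  This support contains at most
  $\min\{r^2,\alpha^2m^2e^{-D}\}$ edges of level $D$.  With
  $\xi_D=re^{D/2}/m$, summing two geometric series gives
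  \[
    \Sigma_{\mathrm c}
    \le\sum_{D\in\mathbb Z}\min\Bigl\{\xi_D,\frac{\alpha^2}{\xi_D}\Bigr\}
    +o(\alpha)
    \le\frac{2\alpha}{1-e^{-1/2}}+o(\alpha)\le6\alpha.
  \]
  By \eqref{eq:alpha}, $\Sigma_{\mathrm c}\le E/20$.

  \smallskip \noindent\emph{Edges between leaves.}
  These edges have total mass at most $4-\|B\|_2^2\le E$.  Any set of them with
  weight $o(E)$ therefore contributes $o(E)$.  An edge $ij$ between leaves has
  level
  \[
    D=\pi_i+\pi_j-2t_*\pm w.
  \]
  There are four cases.

  \smallskip
  (1) \emph{One end $i$ is bad.}  Fix $i$.  Its neighbors that are bad or of
  window type have small weight.  Let $j$ be a neighbor of type $v_a$.  If $D$
  is a main level $v_b$, then $v_b-v_a=t_i-t_*\pm5w$.  Since $|t_i-t_*|>6w$, we
  have $a\ne b$, and \eqref{eq:sidon} determines $a$.  Such neighbors have
  weight at most $4/N$.

  If $D$ is a window level, then \eqref{eq:matched} gives
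  $-w\le t_j\le H+2w$.  Hence $t_*-5w\le v_a\le t_*+H+6w$, which confines $v_a$
  to one cluster.  Such neighbors have weight at most $4\cdot10^{-4}$.  Summing
  over bad $i$, the edges in this case have weight at most
  $(4\cdot10^{-4}+o(1))E$.  They contribute at most $E/50+o(E)$.

  \smallskip
  (2) \emph{The ends have main types $v_a,v_b$.}  Then $D=v_a+v_b-2t_*\pm9w$.
  Since $D\le5\cdot10^5H$, we have $t_*\ge2H$, so
  $E\ge S_J\ge h^{-3\varepsilon}$ by \eqref{eq:uncovered}.  At most $19wN^2$
  values of $D$ occur.  By \eqref{eq:window}, the edges of window level
  contribute at most $(19wN^2h^{-2/3})^{1/2}=o(h^{-3\varepsilon})=o(E)$.  By
  \eqref{eq:sidon}, each main level $D$ arises from at most one pair $\{a,b\}$.
  The edges of main level therefore have weight at most $N(4/N)^2=o(E)$.

  \smallskip
  (3) \emph{The end $i$ has window type and the other end has type $v_a$.}
  From $t_i\ge-w$ and $0\le\pi_i\le H+4w$ we get $t_*\le H+5w$, and hence
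  $|\pi_i-2t_*|\le3H$.  Since $D=v_a+\pi_i-2t_*\pm5w$, the level $D$ lies in
  the cluster of $v_a$.  Consequently $|\pi_i-2t_*|\le h^{1/4}+5w$.  Every
  window level within $4w$ of such a label has $\beta$-value at most
  $\min\{\alpha^2,h^{-2/3}\}\le\alpha h^{-1/3}$.  By \eqref{eq:good} and
  \eqref{eq:alpha}, these leaves $i$ have weight $O(h^{-1/12}\alpha)=o(E)$, and
  so do their edges.

  \smallskip
  (4) \emph{The ends have types $\CI_k,\CI_l$ with $k\le l$.}  Since
  $t_*\ge-4w$, we have $D\le2D_l+2h+17w<2D_l+10h$.  All levels above the window
  $\CI_l$ are at least $2D_l+10h$, so $D<D_l+h$.  On the other hand,
  $D\ge D_k+D_l-2t_*-9w$.  Hence $2t_*\ge D_k-5h$, and \eqref{eq:uncovered}
  gives $S_k\le h^\varepsilon S_{k-1}\le h^\varepsilon E$.  The $S_k$ grow at
  least geometrically, so these edges have weight at most
  $\frac43h^\varepsilon E\cdot\frac43S_J=O(h^{-\varepsilon}E)$.

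  \smallskip
  Altogether, $\Sigma_{\mathrm l}\le E/50+o(E)\le E/20$.  Now
  \eqref{eq:defect} gives $E\le9E/10$, which contradicts $E\ge S_0>0$.
\end{proof}

\subsection{Passing to absolute separability}

\begin{lemma}
  \label{lem:flat}
  Let $X$ be Hermitian with $\|X\|_2\le3$, $\|X\|_\infty\le m^{-5/6}$, and
  $X^\Gamma\succeq-I$.  Then every block-positive $W$ satisfies
  $\Tr(WX)\ge-(1+Cm^{-1/21})\Tr W$.
\end{lemma}

\begin{proof}
  By \eqref{eq:GB} we may assume that $\Tr W=1$.  Put $V=W^\Gamma$ and
  $Y=X^\Gamma$, so that $\Tr(WX)=\Tr(VY)$.  We have
  \[
    \Tr_1(Y^2)=\sum_{i,j}X_{ji}X_{ij}=\Tr_1(X^2)\preceq m^{-2/3}I.
  \]
  In particular, $\|Y(u\otimes v)\|\le m^{-1/3}$ for unit vectors $u,v$.

  Write $Y=\sum_{a=1}^Py_a\psi_a\psi_a^*+Y_0$, where the sum is the part of the
  spectral decomposition with $|y_a|>m^{-2/21}$.  Since $\|Y\|_2\le3$, we have
  $P\le9m^{4/21}$ and $\sum_a|y_a|\le9m^{2/21}$.  Moreover,
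  $|y_a|\,|\langle\psi_a,u\otimes v\rangle|\le m^{-1/3}$.  Hence the Schmidt
  coefficients of $\psi_a$ are at most $\sigma:=m^{-5/21}$.  As $y_a\ge-1$,
  Lemma~\ref{lem:gaussian}(b) gives
  \[
    \sum_ay_a\langle\psi_a,V\psi_a\rangle
    \ge-\sigma^2\sum_a|y_a|-1-\sqrt2\,P\sigma
    \ge-1-Cm^{-1/21}.
  \]

  For the remainder, $Y_0^2\preceq Y^2$ and $\|Y_0\|_\infty\le m^{-2/21}$.
  Since $\|(\psi_a\psi_a^*)^\Gamma\|_\infty\le\sigma^2$, we also have
  $\|Y_0^\Gamma\|_\infty\le m^{-5/6}+9m^{-8/21}$.
  Lemma~\ref{lem:gaussian}(a) now gives $|\Tr(VY_0)|\le Cm^{-1/21}$.
\end{proof}

One large eigenvalue can be added at almost no cost.

\begin{proposition}
  \label{prop:separable}
  Let $g$ be a list of fewer than $d$ terms with $\Lambda(g)\le2$,
  $\sum_kg_k^2\le9$, and $g_1\le m^{-5/6}$.  Put $\chi=Cm^{-1/21}$ with $C$
  sufficiently large.  Then every state with spectrum proportional to
  \begin{equation}
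    \label{eq:spectrum}
    (1+\chi)(1,\ldots,1)+(2,g_1,g_2,\ldots,0,\ldots,0)
  \end{equation}
  is absolutely separable.
\end{proposition}

\begin{proof}
  An operator with spectrum \eqref{eq:spectrum} has the form
  $(1+\chi)I+2\psi\psi^*+X$, where $\psi$ is a unit vector and $X\succeq0$ has
  eigenvalue list $g$.  By Lemma~\ref{lem:hildebrand}(b), $X$ satisfies the
  hypotheses of Lemma~\ref{lem:flat}.

  Let $W$ be block-positive with $\Tr W=1$, and let $b$ be as in
  Lemma~\ref{lem:spike}.  Let $\Pi$ project onto two corresponding eigenvectors
  of $\Tr_2W$, and put $Q=(I-\Pi)\otimes I$.  Then $QWQ$ is block-positive with
  trace $1-b$.  The difference $W-QWQ$ has rank at most $4n$, and its
  Hilbert--Schmidt norm is at most $1$ by \eqref{eq:GB}.  Its trace norm is
  therefore at most $2\sqrt n$.  Lemmas~\ref{lem:spike} and~\ref{lem:flat} give
  \[
    \Tr\bigl[W(2\psi\psi^*+X)\bigr]
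    \ge-b-(1+Cm^{-1/21})(1-b)-2\sqrt n\,m^{-5/6}\ge-1-\chi.
  \]
  Thus $(1+\chi)I+2\psi\psi^*+X$ has nonnegative pairing with every
  block-positive operator.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The last inequality in \eqref{eq:main} is Proposition~\ref{prop:upper}, and
  the middle one holds because AS states are APPT.  For the first, put
  $\bar g=(2+\sum_kg_k)/d$.  The normalization of \eqref{eq:spectrum} has
  \begin{equation}
    \label{eq:value}
    \Delta=\frac{4+\sum_kg_k^2-d\bar g^2}{(1+\chi+\bar g)^2}.
  \end{equation}

  First let $g$ consist of $\lfloor d/2\rfloor$ copies of $2/(m-1)$.  The
  resulting spectrum has the three-level shape used in \cite{TrP,TrC}.  Every
  placement has row sums at most $2$, so $\Lambda(g)\le2$.  Also
  $\sum_kg_k^2=2\gamma+O(1/m)$ and $d\bar g^2=\gamma+O(1/m)$.
  Proposition~\ref{prop:separable} and \eqref{eq:value} give
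  \begin{equation}
    \label{eq:three-level}
    \Delta^{\mathrm{AS}}_{m,n}(q)\ge8-(4-\gamma)-Cm^{-1/21}.
  \end{equation}

  Next put $h=\lfloor\min\{q/3,\ c_1/\ell_m\}\rfloor$, where $c_1>0$ is a small
  absolute constant.  Suppose that $h>h_*$.  Since $H\le Ch\log h$, the choice
  of $c_1$ ensures \eqref{eq:room}.  Take $g$ from
  Subsection~\ref{sec:construction}.  By Propositions~\ref{prop:radius}
  and~\ref{prop:separable}, the spectrum \eqref{eq:spectrum} is AS after
  normalization.  It has at most $3h\le q$ distinct entries.  By
  \eqref{eq:list} and \eqref{eq:value},
  \begin{equation}
    \label{eq:many-level}
    \Delta^{\mathrm{AS}}_{m,n}(q)
    \ge8-C\left(\frac1q+\ell_m\right)-Cm^{-1/21}.
  \end{equation}
  If $h\le h_*$, then $1/q+\ell_m\ge c$, and \eqref{eq:many-level} follows from
  \eqref{eq:three-level}.  The two bounds together prove \eqref{eq:main}.  For
  the final assertion, take $q=\infty$ and note that $m^{-1/21}=o(\ell_m)$.
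\end{proof}

\section{Quantitative consequences}
\label{sec:consequences}

Throughout this section, $\epsilon>0$ is fixed, $m\le n\le(4-\epsilon)m$, and
$m\to\infty$.

\smallskip \noindent\textbf{Circumradius and noise.}
We have $\|\rho-I/d\|_2=\sqrt{\Delta(\rho)}/d$.  By Theorem~\ref{thm:main}, the
smallest ball centered at $I/d$ that contains either class has radius
\[
  \frac{2\sqrt2-\Theta(\ell_m)}d.
\]
This is asymptotically $2\sqrt2$ times the radius $1/\sqrt{d(d-1)}$ of the
largest separable ball \cite{GB}.

Depolarization with strength $t$ multiplies $\Delta$ by $(1-t)^2$.  As in the
qutrit argument of \cite[Section~4]{TrQ}, it follows that
$(1-t)\rho+tI/d$ can be APPT only if
\[
  t\ge1-\sqrt{\frac{8-c\ell_m}{\Delta(\rho)}}.
\]

\smallskip \noindent\textbf{R\'enyi entropies.}
For $p>1$, let $S_p(\rho)=(1-p)^{-1}\log\Tr(\rho^p)$.

\begin{corollary}
  \label{cor:renyi}
  Fix a real number $p\ge2$.  Over AS states, and also over APPT states,
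  \[
    \min S_p=\log d-\frac{3^p+2p^2-4p-1-\Theta_p(\ell_m)}{(p-1)d}.
  \]
\end{corollary}

\begin{proof}
  Put $X_k=d\lambda_k-1$ and $f(t)=(1+t)^p-1-pt$.  Then
  \[
    \Psi:=d^p\Tr(\rho^p)-d=\sum_kf(X_k).
  \]
  The function
  \[
    \frac{f(t)}{t^2}=p(p-1)\int_0^1(1-s)(1+st)^{p-2}\,ds
  \]
  is nondecreasing on $[-1,\infty)$, is smooth for $t>-1$, and equals
  $\binom p2$ at $t=0$.

  Let $\rho$ be APPT.  By \eqref{eq:gaps} and \eqref{eq:median}, we have
  $X_k\le g_k+C/m$ for $k\le M$.  Lemma~\ref{lem:tests}(a) then gives
  $X_1\le2+C/m$, $X_k\le Cm^{-1/2}$ for $k\ge m$, and
  $\sum_{k<m}\max\{X_k,0\}^2\le4+Cm^{-1/2}$.  Therefore
  \[
    \Psi\le f(2)+\binom p2(\Delta-4)+O_p(m^{-1/2}).
  \]
  The AS states used for \eqref{eq:many-level} have $X_1=2+O(m^{-1/21})$ and
  $X_k=O(m^{-5/6})$ for $k\ge2$.  For them, the same expression equals $\Psi$
  up to $O_p(m^{-1/21})$.  By Theorem~\ref{thm:main} and
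  \eqref{eq:many-level} with $q=\infty$, the maximum of $\Psi$ in either class
  is $f(2)+4\binom p2-\Theta_p(\ell_m)$.  The claim follows from
  $S_p=\log d-(p-1)^{-1}\log(1+\Psi/d)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For $m\le n\le(4-\epsilon)m$, the rescaled purity maxima of AS and APPT states
both approach $8$ from below, at the exact rate $\log\log m/\log m$.  Spectra
with at most $q$ distinct eigenvalues fall short of $8$ by order
$1/q+\log\log m/\log m$.  The two-level structure of the qutrit--qudit
maximizers therefore has no analogue with boundedly many levels in large
balanced systems.

Several questions remain.  We have not determined the exact maximum in any
single dimension of this range, nor whether
$(8-\Delta^{\mathrm{APPT}}_{m,m}(\infty))/\ell_m$ converges.
Theorem~\ref{thm:main} shows that the AS and APPT values of $\max\Delta$ differ
by $O(\ell_m)$, but it does not show that they are equal.  Finally, our
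argument for R\'enyi entropies uses $p\ge2$ and does not cover the von Neumann
entropy.

\end{document}
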